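\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fl}{\mathit{fl}}
\DeclareMathOperator{\rk}{rank}

\title{Sharp Stability Bounds for CUR Decompositions\\ and the Necessity of Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park and Nakatsukasa proved that the CUR cross approximation of an $m\times n$ matrix is numerically stable when the small singular values of the core are truncated. Their bound loses a factor $4\sqrt m$ against exact arithmetic, and they left the stability of the untruncated formula open. We prove a bound that is independent of $m$ and $n$, holds for every threshold $\epsilon\ge0$, and needs no rank assumption on the core. We then prove a lower bound of the same form for \emph{every} implementation in the standard model of rounding errors. The two bounds determine the worst-case error up to a factor that depends only on the size of the core. In particular, for prescribed indices no implementation of the untruncated formula is stable in this model, even when the indices are nearly ideal. Explicit examples show that two common implementations also fail in IEEE double precision.
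\end{abstract}

\section{Introduction}\label{sec:intro}
A CUR decomposition compresses a matrix by keeping a few of its own columns and rows \cite{GTZ,SE}. Given $A\in\R^{m\times n}$, a set $I$ of $\ell$ row indices and a set $J$ of $k$ column indices, put
\[
C=A(:,J),\qquad R=A(I,:),\qquad U=A(I,J).
\]
In the terminology of Park and Nakatsukasa \cite{PN}, $CU^\dagger R$ is the (plain) CURCA, short for CUR with cross approximation. The stabilized CURCA, or SCURCA, is $CU_\epsilon^\dagger R$, where $U_\epsilon$ is obtained from $U$ by setting to zero the singular values that do not exceed $\epsilon$. Row oversampling is the case $\ell>k$.

The core $U$ is usually very ill-conditioned when the approximation is good, so the effect of rounding is a real concern. The aim of this paper is to determine that effect. Let $\alpha$ and $\beta$ be the amplification factors of the chosen rows and columns, and let $\eta$ be the error of projecting $A$ onto an approximate row space; see \eqref{eq:abe}. In exact arithmetic the CURCA has error at most $\alpha\beta\eta$. With unit roundoff $u$, we show that the computed SCURCA $\hat A$ satisfies
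\begin{equation}\label{eq:intro}
\norm{A-\hat A}_2\le \alpha\beta\Big[\Big(1+\frac{\delta}{\epsilon}\Big)(\eta+\delta)+\epsilon\Big],
\qquad \delta=\mathrm{poly}(k,\ell)\,u\norm{U}_2 .
\end{equation}
We also show that no implementation can avoid any term of \eqref{eq:intro} in the standard model of rounding errors. This includes the blow-up as $\epsilon\to0$.

\paragraph{Overview}
Section~\ref{sec:related} recalls the known bounds and lists our contributions. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:ieee} contains the examples in IEEE arithmetic. One lemma is proved in Appendix~\ref{app:round}.

\paragraph{Notation}
The spectral and Frobenius norms are $\norm{\cdot}_2$ and $\norm{\cdot}_F$. The symbol $\norm{\cdot}$ stands for either of them, or for any Schatten $q$-norm with $2\le q\le\infty$. Thus $\norm{M}_2\le\norm{M}\le\norm{M}_F\le\sqrt{\rk M}\,\norm{M}_2$. The identity of order $m$ is $I_m$, and $\Pi_I=I_m(:,I)$, $\Pi_J=I_n(:,J)$. Computed quantities carry a hat or are written $\fl(\cdot)$. We write $x\lesssim y$ if $x$ is at most an absolute constant times $y$.

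\section{Background, Related Work and Contributions}\label{sec:related}
Let $X$ be a row space approximator of $A$, by which we mean any matrix with $n$ columns such that $X(:,J)$ has full row rank. Let $Q_C$ and $Q_X$ be orthonormal bases for the ranges of $C$ and $X^T$. The accuracy of the CURCA is governed by
\begin{equation}\label{eq:abe}
\alpha_C=\norm{Q_C(I,:)^\dagger}_2=\norm{CU^\dagger}_2,\qquad
\beta=\norm{Q_X(J,:)^\dagger}_2,\qquad
\eta=\norm{A-AX^\dagger X},
\end{equation}
where $\alpha_C$ is defined only when $U$ has full column rank.

\paragraph{Existing work}
Suppose that $U$ has full column rank and $X$ has $k$ rows. Park and Nakatsukasa \cite[Section~3.1]{PN} prove that the SCURCA has error at most $\alpha_C\beta(\eta+\sqrt k\,\epsilon)$ in exact arithmetic. Their main theorem \cite[Section~3.2]{PN} concerns the algorithm that obtains each row of $CU_\epsilon^\dagger$ from a backward stable solver and then multiplies by $R$. With $\gamma_*=\mathrm{poly}(m,n,k)\,u$, $\epsilon>\gamma_*\norm{A}_2$ and $\eta$ in the Frobenius norm, it states that
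\begin{equation}\label{eq:PN}
\norm{A-\hat A}_F\le4\sqrt m\,\alpha_C\beta\,(\eta+2\epsilon)+\gamma_*\alpha_C\norm{A}_2 .
\end{equation}
They suspect that $\sqrt m$ comes from the proof. They leave open the evaluation order $C(U^\dagger R)$ and the case $\epsilon=0$. They observe no instability without truncation, and recommend an untruncated formula based on the SVD for practical use.

To our knowledge \eqref{eq:PN} is the best general bound available, and the recent survey \cite{EKN} lists a fuller stability theory for CUR as a topic for future research. Truncation of the core was used by Chiu and Demanet \cite{CD}. Its rounding error analysis was carried out for the generalized Nystr\"om method in \cite{Nak} and for the Nystr\"om method in \cite{BNP}. Both papers warn that the untruncated formulas may be unstable, and \cite{BNP} exhibits a harmful perturbation of a Cholesky factor. Those observations concern particular algorithms. Perturbation bounds in exact arithmetic are given in \cite{HH,Huang}. Thanasis and Carson \cite{TC} study index selection in finite precision for the core $C^\dagger AR^\dagger$.

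Lower bounds for all algorithms in the standard model were developed for polynomial evaluation by Demmel, Dumitriu and Holtz \cite{DDH}, whose notion of algorithm we adapt. Demmel \cite{Dem} discusses the related link between accuracy in this model and sensitivity to well-separated inputs.

\paragraph{Contributions}
Our first contribution is Theorem~\ref{thm:main}. In the setting of \eqref{eq:PN} it replaces $4\sqrt m$ by $1+\delta/\epsilon\le2$. It covers the algorithm of \cite{PN} and, for every $\epsilon\ge0$, three evaluation orders based on the SVD. The core may have any shape and rank. We also bound the distance to the exact plain CURCA (Theorem~\ref{thm:forward}) and give two ways to reach the leading constant $1+O(u)$ (Section~\ref{subsec:one}). The use of oblique projectors follows \cite{Nak,PN}. The gain comes from comparing all computed rows with a single projector and summing the row errors through matrices of rank at most $k$.

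Our second contribution is a pair of lower bounds for arbitrary implementations. Theorem~\ref{thm:plain} answers the question about the plain CURCA in the negative, and Theorem~\ref{thm:lower} shows that \eqref{eq:intro} is sharp.

\section{Accuracy and stability for every threshold}\label{sec:upper}
We start with two known facts and our assumptions. Every projector $P\in\R^{m\times m}$ satisfies \cite{Szyld}
\begin{equation}\label{eq:proj}
\norm{I_m-P}_2\le\max\{1,\norm{P}_2\}.
\end{equation}
The approximator $X$ enters only through the following lemma, which is implicit in \cite{PN,SE}.

\begin{lemma}\label{lem:X}
The matrix $Z_X=X(:,J)^\dagger X$ satisfies $\norm{Z_X}_2=\beta\ge1$ and $\norm{A-CZ_X}\le\beta\eta$.
\end{lemma}
\begin{proof}
Write $X=TQ_X^T$ with $T$ nonsingular. Since $X(:,J)$ has full row rank, $Z_X=(Q_X(J,:)^T)^\dagger Q_X^T$, which has norm $\beta$. The matrix $\Pi_JZ_X$ is a nonzero projector, so $\beta\ge1$. As $X\Pi_JZ_X=X$, we have $A-CZ_X=(A-AX^\dagger X)(I_n-\Pi_JZ_X)$. Now apply \eqref{eq:proj}.
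\end{proof}

Let $d=\max\{k,\ell\}$ and $\gamma=p(k,\ell)u$, where $p$ is a fixed polynomial and $2d^2u\le\gamma\le1/10$. Unlike $\gamma_*$, this number does not involve $m$ or $n$.

\begin{assumption}\label{ass}\mbox{}
\begin{enumerate}
\item Arithmetic follows the standard model \cite[Section~2.2]{Higham}: each of $+,-,\times,/,\sqrt{\ }$ returns the exact result times $1+e$, with $|e|\le u$.
\item The algorithm receives $\hat C,\hat U,\hat R$ within spectral distance $\xi\ge0$ of $C,U,R$. If the submatrices are simply copied, then $\xi=0$. We put
\[
\mu=\xi+\gamma(\norm{U}_2+\xi).
\]
\item The computed thin SVD $(\hat W,\Sigma,\hat V)$ of $\hat U$ is backward stable as in \cite[Section~4.9]{LAPACK}. That is, there are $W,V$ with orthonormal columns such that, with $\tilde U=W\Sigma V^T$,
\[
\norm{\tilde U-\hat U}_2\le\gamma\norm{\hat U}_2,\qquad \norm{\hat W-W}_2\le\gamma,\qquad\norm{\hat V-V}_2\le\gamma .
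\]
\item The number $\alpha\ge1$ satisfies $\norm{Cx}_2\le\alpha(\norm{Ux}_2+\mu\norm{x}_2)$ for all $x\in\R^k$.
\end{enumerate}
\end{assumption}

Item 4 does not restrict the indices, since some $\alpha$ exists whenever $\mu>0$. If $U$ has full column rank, then $C=CU^\dagger U$ and we may take $\alpha=\alpha_C$. More generally, if $\norm{C-SU}_2\le\mu\norm{S}_2$ for some $S$, we may take $\alpha=\max\{1,\norm{S}_2\}$. Thus $\alpha$ can be controlled by a small residual, even when $C$ is numerically rank-deficient and $Q_C$ is not determined to working accuracy.

Let $\Sigma_1$ hold the $r$ computed singular values that exceed $\epsilon$, let $\Sigma_2$ hold the rest, and partition $W,V,\hat W,\hat V$ accordingly. Define
\[
B=W_1\Sigma_1V_1^T,\qquad G=B^\dagger,\qquad \sigma=\sigma_{\min}(\Sigma_1)>\epsilon,\qquad\theta=\mu/\sigma,\qquad \Delta=\tilde U-U .
\]
If $r=0$, we set $\sigma=\infty$ and the output is zero. Assumption~\ref{ass} gives
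\begin{equation}\label{eq:basic}
\norm{\Delta}_2\le\mu,\qquad \gamma\norm{\tilde U}_2\le2\mu .
\end{equation}

\subsection{Accuracy of a nearby projector}
We compare the output with $PA$, where
\[
\tilde C=C+\Pi_I\Delta,\qquad P=\tilde CG\,\Pi_I^T .
\]
Since $\Pi_I^T\tilde C=\tilde U$ and $G\tilde UG=G$, the matrix $P$ is an exact projector. Fix any $Z\in\R^{k\times n}$ and any $\zeta\ge\norm{Z}_2$ with $\mu\zeta\ge\xi$, and put
\[
\rho=\norm{R-UZ}_2\le\norm{A-CZ},\qquad \omega=(1+\theta)\mu\zeta+\theta\rho .
\]

\begin{lemma}\label{lem:P}
Under Assumption~\ref{ass}, both $M=\tilde C$ and $M=\hat C$ satisfy
\begin{equation}\label{eq:M}
\norm{MG}_2\le\alpha(1+3\theta),\qquad
\norm{M(I_k-GB)}_2\le\alpha(\norm{\Sigma_2}_2+3\mu),\qquad
\gamma\norm{M}_2\le3\alpha\mu .
\end{equation}
Moreover,
\begin{equation}\label{eq:P}
\norm{I_m-P}_2\le\alpha(1+3\theta),\qquad
\norm{(I_m-P)CZ}\le\alpha\zeta\norm{\Sigma_2}+4\sqrt k\,\alpha\omega .
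\end{equation}
\end{lemma}
\begin{proof}
Since $\norm{M-C}_2\le\mu$, $\norm{\Delta}_2\le\mu$ and $\alpha\ge1$,
\begin{equation}\label{eq:dom}
\norm{Mx}_2\le\alpha(\norm{\tilde Ux}_2+3\mu\norm{x}_2)\qquad\text{for all }x.
\end{equation}
We have $\tilde UG=W_1W_1^T$, $\norm{G}_2=1/\sigma$ and $\tilde U(I_k-GB)=W_2\Sigma_2V_2^T$. Together with \eqref{eq:basic}, these give \eqref{eq:M}. The first bound in \eqref{eq:P} then follows from \eqref{eq:proj}.

By \eqref{eq:dom} and the Courant--Fischer theorem, the $j$th singular value of $\tilde C(I_k-GB)$ is at most $\alpha(\sigma_j(\Sigma_2)+3\mu)$ for $j\le k$, where missing singular values count as zero. Hence $\norm{\tilde C(I_k-GB)}\le\alpha(\norm{\Sigma_2}+3\sqrt k\mu)$. Since $P\tilde C=\tilde CGB$,
\[
(I_m-P)CZ=\tilde C(I_k-GB)Z-(I_m-P)\Pi_I\Delta Z .
\]
The norm of the right-hand side is at most $\alpha\zeta\big(\norm{\Sigma_2}+(4+3\theta)\sqrt k\mu\big)$, which proves the last bound.
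\end{proof}

\subsection{Numerical stability}
We consider four implementations. Multiplication by $\Sigma_1^{-1}$ is performed by division.
\begin{enumerate}
\item $\hat A=\fl\big(((\hat C\hat V_1)\Sigma_1^{-1})(\hat W_1^T\hat R)\big)$. This is the formula recommended in \cite{PN}.
\item $\hat A=\fl\big((((\hat C\hat V_1)\Sigma_1^{-1})\hat W_1^T)\hat R\big)$, the order $(CU_\epsilon^\dagger)R$.
\item $\hat A=\fl\big(\hat C(\hat V_1(\Sigma_1^{-1}(\hat W_1^T\hat R)))\big)$, the order $C(U_\epsilon^\dagger R)$.
\item $\hat A=\fl(\hat S\hat R)$, where a backward stable solver computes each row $\hat s_i^T$ of $\hat S$ from the row $\hat c_i^T$ of $\hat C$:
\begin{equation}\label{eq:solver}
\hat s_i^T=(\hat c_i+f_i)^TB_i^\dagger,\quad\norm{f_i}_2\le\gamma\norm{\hat c_i}_2,\quad\norm{B_i-B}_2\le\gamma\norm{B}_2,\quad\rk B_i=r .
\end{equation}
\end{enumerate}
Implementation 4 is the algorithm in \eqref{eq:PN}. Property \eqref{eq:solver} is that of the solver constructed in \cite[Appendix~B]{PN}, for which one takes $\tilde U=\hat U$. Like \cite{PN}, we require for this implementation that the threshold lie above the rounding level, namely $\epsilon\ge4\mu$. Implementations 1--3 allow every $\epsilon\ge0$.

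The following lemma is proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Under Assumption~\ref{ass}, each of the four implementations satisfies $\norm{\hat A-PA}_F\lesssim\sqrt k\,\alpha\omega$.
\end{lemma}

From now on $c\ge4$ is a sufficiently large absolute constant and
\[
\delta=c\sqrt k\,\mu .
\]
When $\xi=0$, this is $\delta=c\sqrt k\,p(k,\ell)\,u\norm{U}_2$. We can now state the main upper bound.

\begin{theorem}\label{thm:main}
Let $I,J$ be any index sets and $X$ any row space approximator. Under Assumption~\ref{ass}, each of the four implementations satisfies
\begin{equation}\label{eq:main}
\norm{A-\hat A}\le\alpha\beta\Big[\Big(1+\frac\delta\sigma\Big)(\eta+\delta)+\norm{\Sigma_2}\Big].
\end{equation}
Here $\sigma>\epsilon$ is the smallest retained computed singular value, and the discarded ones satisfy $\norm{\Sigma_2}_2\le\epsilon$ and $\norm{\Sigma_2}_F\le\sqrt k\,\epsilon$.
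\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item The hypothesis $\epsilon>\gamma_*\norm{A}_2$ in \eqref{eq:PN} corresponds to $\epsilon\ge\delta$. Under it, \eqref{eq:main} gives
\[
\norm{A-\hat A}_F\le\alpha_C\beta\big(2\eta+(2+\sqrt k)\epsilon\big).
\]
As $u,\xi\to0$ with $\epsilon>0$ fixed, \eqref{eq:main} recovers the exact-arithmetic bound $\alpha_C\beta(\eta+\sqrt k\epsilon)$ with no loss.
\item For $\epsilon=0$ the theorem bounds the error of the plain CURCA. The bound is good unless a nonzero computed singular value lies far below $u\norm{U}_2$, which can be checked at no cost. Rounding often leaves the trailing computed singular values near $u\norm{U}_2$, and this is consistent with the stability observed in \cite{Nak,PN}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write
\[
A-\hat A=(I_m-P)(A-CZ)+(I_m-P)CZ+(PA-\hat A).
\]
By Lemmas~\ref{lem:P} and~\ref{lem:round}, there is an absolute constant $c'$ with
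\[
\norm{A-\hat A}\le\alpha(1+3\theta)\norm{A-CZ}+\alpha\zeta\norm{\Sigma_2}+c'\sqrt k\,\alpha\big((1+\theta)\mu\zeta+\theta\rho\big).
\]
Since $\rho\le\norm{A-CZ}$, any $c\ge c'+3$ gives
\begin{equation}\label{eq:master}
\norm{A-\hat A}\le\alpha\Big[\Big(1+\frac\delta\sigma\Big)\big(\norm{A-CZ}+\delta\zeta\big)+\zeta\norm{\Sigma_2}\Big].
\end{equation}
Take $Z=Z_X$ and $\zeta=\beta$, which is allowed because $\mu\beta\ge\mu\ge\xi$, and use Lemma~\ref{lem:X}.
\end{proof}

The same lemmas compare the output with the exact plain CURCA itself, with no reference to $X$.

\begin{theorem}\label{thm:forward}
Let $\zeta=\max\{1,\norm{U^\dagger R}_2\}$. Under Assumption~\ref{ass}, each of the four implementations satisfies
\[
\norm{\hat A-CU^\dagger R}\le\alpha\zeta\Big[\Big(1+\frac\delta\sigma\Big)\delta+\norm{\Sigma_2}\Big]+\alpha\frac\delta\sigma\norm{R-UU^\dagger R}_2 .
\]
In particular, if $U$ is square and nonsingular and $\epsilon=\delta$, then
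\begin{equation}\label{eq:forward}
\norm{\hat A-CU^{-1}R}_2\le3\delta\,\norm{CU^{-1}}_2\norm{U^{-1}R}_2 .
\end{equation}
\end{theorem}
\begin{proof}
Take $Z=U^\dagger R$, so that $U^T(R-UZ)=0$. Since $W_1^T=\Sigma_1^{-1}V_1^T\tilde U^T$,
\[
W_1^T(R-UZ)=\Sigma_1^{-1}V_1^T\Delta^T(R-UZ),
\]
and this matrix has spectral norm at most $\min\{1,\theta\}\rho$. Thus $P(A-CZ)=\tilde CGW_1W_1^T(R-UZ)$ has rank at most $k$ and spectral norm at most $\alpha(1+3\theta)\min\{1,\theta\}\rho\le4\alpha\omega$. Now apply Lemmas~\ref{lem:P} and~\ref{lem:round} to
\[
\hat A-CZ=(\hat A-PA)+P(A-CZ)-(I_m-P)CZ .
\]
For \eqref{eq:forward}, take $\alpha=\alpha_C$ and note that $\rho=0$ and $\norm{U^{-1}R}_2\ge1$.
\end{proof}

The condition number of $U$ does not appear in \eqref{eq:forward}. Any exact-arithmetic guarantee for $CU^{-1}R$, such as those of \cite{CK,ZO}, therefore holds for the computed SCURCA with the same constant, plus a term of order $u\norm{U}_2\norm{CU^{-1}}_2\norm{U^{-1}R}_2$.

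\subsection{Attaining the leading constant one}\label{subsec:one}
When $\epsilon$ is comparable to $\delta$, the coefficient of $\alpha\beta\eta$ in \eqref{eq:intro} is a constant larger than one. Theorem~\ref{thm:lower} shows that this is unavoidable. The coefficient becomes $1+O(u)$ if the arithmetic is more precise than the threshold.

\begin{corollary}\label{cor:double}
Let $U$ have full column rank and let $\xi=0$. Run one of implementations 1--3 with unit roundoff $u^2$ and $\epsilon=u\norm{U}_2$. Then, with $\gamma=p(k,\ell)u$,
\[
\norm{A-\hat A}\le(1+c\sqrt k\gamma)\,\alpha_C\beta\,\big(\eta+(1+c\gamma)\sqrt k\,u\norm{U}_2\big).
\]
\end{corollary}
\begin{proof}
At this precision $\delta=c\sqrt k\gamma\epsilon$. Substitute in \eqref{eq:main}.
\end{proof}

Precision of order $u^2$ can be simulated in IEEE arithmetic at a constant factor in cost \cite{Dekker}. A second route needs neither extra precision nor truncation. It is the familiar device of replacing $C$ by an orthonormal basis \cite{OT,TYUC}, with the rows judged against the \emph{computed} basis.

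\begin{corollary}\label{cor:QR}
Suppose that $\hat Q\in\R^{m\times k}$ has all $k$ singular values in $[1/2,2]$, and that $\norm{C-\hat QT}_F\le\gamma'\norm{C}_2$ for some $T$ and some $\gamma'\le1$. Suppose that $\hat Q(I,:)$ has full column rank and that $\hat\alpha=\norm{\hat Q\hat Q(I,:)^\dagger}_2\le1/(8\gamma)$. Apply one of implementations 1--3 to $\hat Q,\hat Q(I,:),R$ with $\epsilon=0$. Then
\[
\norm{A-\hat A}\le(1+8c\sqrt k\gamma\hat\alpha)\,\hat\alpha\beta\,\big(\eta+(\gamma'+8c\sqrt k\gamma)\norm{C}_2\big).
\]
\end{corollary}
\begin{proof}
The proof of \eqref{eq:master} uses only $U=C(I,:)$ and $R=A(I,:)$. It therefore applies with $\hat Q$ in place of $C$, with $\alpha=\hat\alpha$ and $\xi=0$. Here $\mu\le2\gamma$ and $\sigma_k(\hat Q(I,:))\ge1/(2\hat\alpha)$, so $r=k$ and $\sigma\ge1/(4\hat\alpha)$. Take $Z=TZ_X$. As $\norm{T}_2\le4\norm{C}_2$, we may take $\zeta=4\beta\norm{C}_2$. Finally, $\norm{A-\hat QZ}\le\beta(\eta+\gamma'\norm{C}_2)$ by Lemma~\ref{lem:X}.
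\end{proof}

Householder QR provides such a $\hat Q$ with $\gamma'=\mathrm{poly}(m,k)u$ \cite[Chapter~19]{Higham}. The corollary is useful when $I$ is selected from $\hat Q$. For a prescribed $I$, the number $\hat\alpha$ need not be close to $\alpha_C$.

\section{Lower bounds for every implementation}\label{sec:lower}
We now show that the terms in \eqref{eq:intro} do not come from our choice of algorithms. Throughout this section $u\le1/3$, $2\le k\le\ell<m$ and $k<n$. The sets $I,J$ are fixed, the input is exact, and $\alpha$ means $\alpha_C$. In all examples $U$ has full column rank and $X$ has $k$ rows, as assumed in \cite{PN}.

We first describe the setting, which is adapted from \cite{DDH}. A \emph{program} is a deterministic procedure on real registers, with input $(A,\epsilon)$ and finitely many built-in constants. It may depend on $m,n,I,J,u$ and may read all of $A$. It can copy, negate and compare numbers exactly, branch, loop, apply $+,-,\times,/,\sqrt{\ }$, and call an SVD routine on any stored matrix.

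In the \emph{exact run}, every operation is exact. In an \emph{admissible run}, the arithmetic obeys item 1 of Assumption~\ref{ass}, and each SVD call obeys item 3 with $\gamma=2d^2u$, where $d$ is the larger dimension of its argument. A program \emph{implements the SCURCA} if its exact run returns $CU_\epsilon^\dagger R$ whenever $\epsilon>0$ and $U$ has full column rank. It \emph{implements the plain CURCA} if the same holds for $\epsilon=0$. An error bound proved in the standard model must hold for all admissible runs.

\begin{theorem}\label{thm:plain}
For every implementation of the plain CURCA and every $\kappa>0$, there are a matrix $A$ of rank $k$ and an approximator $X$ with $\eta=0$ and $\alpha,\beta\le1+\kappa$, such that $\norm{A-\hat A}_2$ is unbounded over the admissible runs on $A$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every implementation of the SCURCA there is a scale $\tau>0$ with the following property. Let $\alpha,\beta\ge\sqrt2$, $\epsilon>0$ and $\eta\ge0$ be any numbers with $\alpha\beta(\epsilon+\eta+u\tau)\le\tau/6$. Then there are $A$ and $X$ with these values of $\alpha$ and $\beta$, with
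\[
4\tau\le\norm{U}_2\le\norm{A}_2\le6\tau,\qquad\norm{A-AX^\dagger X}_F\le\eta,
\]
and an admissible run for which
\begin{equation}\label{eq:lower}
\norm{A-\hat A}_2\ge\alpha\beta\max\Big\{\Big(1+\frac{\delta_0}\epsilon\Big)(\eta+\delta_0),\ \frac\epsilon6\Big\},\qquad\delta_0=\frac{u\tau}{60}.
\end{equation}
\end{theorem}

The right-hand side of \eqref{eq:lower} is at least one seventh of the bound \eqref{eq:intro} with $\delta$ replaced by $\delta_0$, and $\delta/\delta_0$ is at most a polynomial in $k$ and $\ell$. So \eqref{eq:intro} is sharp in $\alpha,\beta,\eta,\epsilon$ and $u$ simultaneously. In particular, for fixed $k,\ell$ and $\eta=0$, an error $O(\alpha\beta u\norm{U}_2)$ can be guaranteed if and only if $\epsilon$ has the order of $u\norm{U}_2$. The restriction on the parameters only excludes cases where the bound already has the order of $\norm{A}_2$.

The idea of both proofs is that rounding errors can imitate an exact computation on a different input, so consistently that no test inside the program detects it.

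\subsection{Rounding errors that imitate another input}
Given a program, let $\tau$ be a power of two such that no built-in constant has modulus in $(3\tau,5\tau)$. For $0<h\le u/4$, let $\phi:\R\to\R$ be the odd continuous function that is the identity on $[0,3\tau]\cup[5\tau,\infty)$, satisfies $\phi((4-h)\tau)=4\tau$, and is affine on the two remaining intervals. It is strictly increasing, and $\phi(x)\ge x$ for $x\ge0$. We apply it to arrays entrywise.

\begin{lemma}\label{lem:phi}
If the exact run on an input $x$ returns $Y$, then some admissible run on $\phi(x)$ returns $\phi(Y)$.
\end{lemma}
\begin{proof}
Let $L=1/(1-h)$. The slopes of $\phi$ are $1$, $1/(1-h)$ and $1/(1+h)$, so all its difference quotients lie in $[L^{-1},L]$. Hence $\phi(a)$ is $a$ times a number in $[L^{-1},L]$. By oddness, $\phi(a)\pm\phi(b)=\phi(a)-\phi(\mp b)$ is $a\pm b$ times such a number. It follows that
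\[
\phi(a\ \mathrm{op}\ b)=\lambda\,\big(\phi(a)\ \mathrm{op}\ \phi(b)\big),\qquad \phi(\sqrt a)=\lambda'\sqrt{\phi(a)},
\]
for each $\mathrm{op}\in\{+,-,\times,/\}$, with $\lambda,\lambda'\in[L^{-3},L^3]$. This interval lies in $[1-u,1+u]$, because $(1+u)L^{-3}\ge(1+u)(1-3u/4)\ge1$.

We construct the run by induction so that a register holds $\phi(a)$ whenever it holds $a$ in the exact run. This is true initially, since $\phi$ fixes the constants. Copying and negation preserve it. Comparisons have the same outcomes in both runs, since $\phi$ is strictly increasing. For an arithmetic operation, the display shows that the required value is an admissible result.

Finally, suppose that the exact run computes an SVD $M=W\Sigma V^T$. We return $\phi(W),\phi(\Sigma),\phi(V)$. Since $L-1\le u/3$, the first and last are within $\sqrt d\,u/3$ of $W$ and $V$, and
\[
\norm{W\phi(\Sigma)V^T-\phi(M)}_2\le\tfrac23u\norm{M}_F\le\tfrac23u\norm{\phi(M)}_F\le\sqrt d\,u\norm{\phi(M)}_2 .
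\]
So this is an admissible SVD of $\phi(M)$.
\end{proof}

\subsection{The extremal matrices}
We describe the examples for $\tau=1$; in general, multiply the matrices, $\epsilon$ and $\eta$ by $\tau$. It also suffices to treat $m=n=3$ and $I=J=\{1,2\}$. For larger sizes, take the direct sum of both $A$ and $X$ with $I_{k-2}$, and include the new rows and columns in $I$ and $J$. Then pad $A$ with zero rows, $\ell-k$ of them in $I$, pad $A$ and $X$ with zero columns, and permute. This changes neither $\alpha,\beta,\eta$ nor the entry examined below.

For $0<y\le1$, $a,b>0$ and $\nu\ge0$, put $g=y^2$ and
\[
U_h=\begin{bmatrix}4-h&2+y\\2-y&1\end{bmatrix},\quad
s=a\begin{bmatrix}1\\-(2+y)\end{bmatrix},\quad
z=b\begin{bmatrix}1\\-(2-y)\end{bmatrix},\quad
A_h=\begin{bmatrix}U_h&U_0z+\nu s\\ s^TU_0&s^TU_0z-\nu\end{bmatrix}.
\]
Direct multiplication gives
\begin{equation}\label{eq:ids}
\det U_h=g-h,\qquad s^TU_h=[\,a(g-h),\,0\,],\qquad U_0z=[\,bg,\,0\,]^T,\qquad s^TU_0z=abg .
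\end{equation}
The input will be $A=A_0$, with $X=[\,I_2,\ z\,]$. We have $CU^{-1}=[\,I_2,\ s\,]^T$ and $Z_X=X$. The null space of $X$ is spanned by $[-z^T,1]^T$, which $A$ maps to $\nu[s^T,-1]^T$. Therefore
\begin{equation}\label{eq:params}
\alpha^2=1+\norm{s}_2^2,\qquad\beta^2=1+\norm{z}_2^2,\qquad\norm{A-AX^\dagger X}=\nu\alpha/\beta .
\end{equation}

Suppose that $0<h<g$, $h\le u/4$ and $\sigma_2(U_h)>\epsilon$. Suppose also that $\epsilon$ and all entries of $A$ except $A(1,1)$ have modulus at most $3$. Then $\phi$ maps the input $(A_h,\epsilon)$ to $(A,\epsilon)$. With $t=h/(g-h)$, \eqref{eq:ids} gives $s^TU_0U_h^{-1}=(1+t)s^T$. The exact run on $(A_h,\epsilon)$ therefore returns the $(3,3)$ entry $(1+t)(abg+\nu\norm{s}_2^2)$. This number is positive, so $\phi$ does not decrease it. Since $A(3,3)=abg-\nu$ and $tg=(1+t)h$, Lemma~\ref{lem:phi} yields an admissible run on $(A,\epsilon)$ with
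\begin{equation}\label{eq:entry}
\hat A(3,3)-A(3,3)\ge(1+t)\,abh+\nu\big(\alpha^2+t\norm{s}_2^2\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Take $\nu=0$ and $y^2\le u/4$. Take $a=b\le1$ so small that $\alpha,\beta\le1+\kappa$. Then $A$ has the same rank as $U$, and $\eta=0$. The conditions for \eqref{eq:entry} hold with $\epsilon=0$ for every $h\in(0,g)$. The matrix $A$ does not depend on $h$, and $t\to\infty$ as $h\to g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\alpha\beta\ge2$, we have $\epsilon+\eta+u\le1/12$. Once $y$ is chosen, \eqref{eq:params} determines $a\le\alpha$ and $b\le\beta$. From $\alpha^2/2\le\norm{s}_2^2\le10a^2$ and $\beta^2/2\le\norm{z}_2^2\le5b^2$ we get $ab\ge\alpha\beta/15$.

For the first term in \eqref{eq:lower}, take $h=u/4$, $g=h+6\epsilon\le1/2$ and $\nu=\beta\eta/\alpha$. At most four entries of $A$ outside the core are nonzero, and each has modulus at most $\alpha\beta(g+\eta)\le1$. Hence $4\le\norm{U}_2\le\norm{A}_2\le\sqrt{31}<6$. Also $\sigma_2(U_h)=6\epsilon/\norm{U_h}_2>\epsilon$. So \eqref{eq:entry} applies with $t=u/(24\epsilon)$, and
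\[
\norm{A-\hat A}_2\ge\alpha\beta\Big[(1+t)\frac u{60}+\Big(1+\frac t2\Big)\eta\Big]\ge\alpha\beta\Big(1+\frac{\delta_0}\epsilon\Big)(\eta+\delta_0).
\]

For the second term, take $\nu=0$ and $g=3\epsilon\le1/4$, and use the exact run. The bounds on $\norm{U}_2$ and $\norm{A}_2$ hold as before. Now $\sigma_2(U)\le g/4<\epsilon$, so $\norm{U_\epsilon^\dagger}_2\le1/4$. By \eqref{eq:ids}, $|\hat A(3,3)|\le abg^2/4$, whereas $A(3,3)=abg$. The error is at least $\frac{15}{16}abg\ge\alpha\beta\epsilon/6$.
\end{proof}

\section{Illustration in IEEE arithmetic}\label{sec:ieee}
Section~\ref{sec:lower} concerns the standard model, in which \eqref{eq:PN} is proved. It does not cover every IEEE program, since such a program can simulate exact rational arithmetic. The usual implementations do fail in IEEE arithmetic, however. The two examples below are worked out exactly by hand.

We use double precision, $u=2^{-53}$, with rounding to nearest, ties to even, and no fused multiply-add. Let $t=2^{-200}$, $I=J=\{1,2,3\}$, $X=I_3$ and
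\[
A^{(1)}=\begin{bmatrix}49&49&0\\0&t&1\\0&0&49\\1&1&0\end{bmatrix},\qquad
A^{(2)}=\begin{bmatrix}3&4&0\\0&t&8\\0&0&6\end{bmatrix}.
\]
Both matrices consist of machine numbers and equal their exact CURCA. Both have $\eta=0$, $\beta=1$ and $\alpha_C<1.001$.

\begin{proposition}\mbox{}
\begin{enumerate}
\item If $(CU^{-1})R$ is evaluated for $A^{(1)}$ by substitution with the triangular matrix $U$, then the computed $(4,3)$ entry is $2^{94}$.
\item If implementation 1 is applied to $A^{(2)}$ with $\epsilon=0$ and the correctly rounded SVD of $U$, then the computed $(1,3)$ entry exceeds $2^{98}$ in modulus.
\end{enumerate}
In both cases the true entry is zero.
\end{proposition}
\begin{proof}
Since $2^{58}\equiv23\pmod{49}$, the number $q=\fl(1/49)$ satisfies $49q=1-\frac{23}{32}u$, so $\fl(49q)=1-u$. Substitution therefore gives $[\,q,\ u/t,\ -qu/t\,]$ as the fourth row of $CU^{-1}$. Its computed product with the column $[0,1,49]^T$ is $(u/t)(1-\fl(49q))=u^2/t=2^{94}$.

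For $t=0$, the matrix $A^{(2)}$ would have singular values $10,5,0$, with right and left null vectors $[-4,3,0]^T/5$ and $[0,3,-4]^T/5$. Hence $0<\sigma_3\le t$ by Weyl's inequality. By the $\sin\theta$ theorem \cite{Wedin72}, the third singular vectors $v_3,w_3$ lie within $2t$ of these vectors, up to sign. Their large entries therefore round, in modulus, to
\[
x=\fl(3/5)=3/5-u/5,\qquad y=\fl(4/5)=4/5+2u/5 .
\]
The number $3y=4x+2u$ lies midway between the adjacent machine numbers $4x$ and $4x+4u$. The integer significand $(3\cdot2^{53}-1)/5$ of $4x$ is odd, so $\fl(3y)=4x+4u$. Thus the first entry of $\fl(C\hat v_3)$ has modulus $4u$, and the third entry of $\fl(\hat w_3^TR)$ has modulus $8u$. The third singular triplet contributes a term of modulus at least $32u^2/t=2^{99}$ to the $(1,3)$ entry. The other two terms have modulus less than $11$ each.
\end{proof}

A library SVD may differ from the correctly rounded one in the last bits. The second example shows that making the SVD as accurate as the format allows does not prevent the failure. With $\epsilon=\delta$, Theorem~\ref{thm:main} guarantees an error $O(u)$ for both matrices.

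\section{Conclusion}
Up to a polynomial in the size of the core, the worst-case error of the SCURCA in the standard model is given by \eqref{eq:intro}. Simple implementations attain this bound, and no implementation improves on it. The factor $\sqrt m$ in \eqref{eq:PN} is therefore unnecessary, while truncation cannot simply be dropped. For prescribed indices we recommend a threshold of the order of $u\norm{U}_2$. If the rows can be selected from a computed orthonormal basis of $C$, Corollary~\ref{cor:QR} shows that no truncation is needed.

We have not determined the best polynomial in $\delta$. We also do not know whether, for prescribed rows, some other efficient regularization attains the bound of Corollary~\ref{cor:double} in the standard model without extra precision.

\appendix
\section{Proof of Lemma~\ref{lem:round}}\label{app:round}
If $r=0$, then $\hat A=PA=0$. So let $r\ge1$, which forces $\mu>0$.

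\paragraph{Common estimates}
A matrix product with inner dimension $q\le d$ satisfies $|\fl(MN)-MN|\le\frac{qu}{1-qu}|M||N|$ entrywise \cite[Section~3.5]{Higham}. Both factors have rank at most $q$, so
\begin{equation}\label{eq:mult}
\norm{\fl(MN)-MN}_F\le2qu\norm{M}_F\norm{N}_F\le\gamma\norm{M}_2\norm{N}_2,
\end{equation}
whatever the outer dimensions are.

Write $\hat R=\tilde UZ+H$, where $H=(\hat R-R)+(R-UZ)-\Delta Z$. Then $\norm{H}_2\le\rho+2\mu\zeta$, so $\theta\norm{H}_2\le2\omega$. By \eqref{eq:basic}, $\gamma\sigma\le2\mu$, and hence $(1+\theta)\gamma\le3\theta$. It follows that
\begin{equation}\label{eq:R}
\begin{aligned}
\mu\norm{G\hat R}_2&\le\mu\zeta+\theta\norm{H}_2\le3\omega,\\
(1+\theta)\gamma\norm{\hat R}_2&\le2(1+\theta)\mu\zeta+3\theta\norm{H}_2\le8\omega .
\end{aligned}
\end{equation}
Combining \eqref{eq:M} and \eqref{eq:R} gives
\begin{equation}\label{eq:three}
\gamma\norm{\hat C}_2\norm{G\hat R}_2+\gamma\norm{\hat CG}_2\norm{\hat R}_2+\frac{\gamma^2}{\sigma}\norm{\hat C}_2\norm{\hat R}_2\lesssim\alpha\omega .
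\end{equation}
Next,
\[
\hat CG\hat R-PA=(\hat C-\tilde C)G\hat R+\tilde CG(\hat R-R).
\]
Both terms have rank at most $k$. Their spectral norms are at most $2\mu\norm{G\hat R}_2\le6\omega$ and $\alpha(1+3\theta)\xi\le3\alpha\omega$. It remains to prove
\begin{equation}\label{eq:goal}
\norm{\hat A-\hat CG\hat R}_F\lesssim\sqrt k\,\alpha\omega .
\end{equation}

\paragraph{Implementations 1--3}
The rounding errors in the divisions amount to relative changes of at most $u$ in the entries of $\fl(\hat C\hat V_1)$. This matrix has at most $k$ columns, and $\sqrt k\,u\le\gamma$. By \eqref{eq:mult} and $\norm{\hat V_1-V_1}_2\le\gamma$, the computed left factor is therefore
\[
\hat L=\fl\big((\hat C\hat V_1)\Sigma_1^{-1}\big)=(\hat CV_1+E)\Sigma_1^{-1},\qquad\norm{E}_2\lesssim\gamma\norm{\hat C}_2 .
\]
Consequently
\[
\norm{\hat L}_2\lesssim\norm{\hat CG}_2+\frac\gamma\sigma\norm{\hat C}_2,\qquad
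\norm{\hat LW_1^T\hat R-\hat CG\hat R}_F=\norm{E\Sigma_1^{-1}W_1^T\hat R}_F\lesssim\sqrt k\,\gamma\norm{\hat C}_2\norm{G\hat R}_2 .
\]
Implementations 1 and 2 now form $\hat L\hat W_1^T\hat R$ in one of the two possible orders. In either order, two applications of \eqref{eq:mult} and the bound $\norm{\hat W_1-W_1}_F\le\sqrt k\gamma$ give
\[
\norm{\hat A-\hat LW_1^T\hat R}_F\lesssim\sqrt k\,\gamma\norm{\hat L}_2\norm{\hat R}_2 .
\]
So $\norm{\hat A-\hat CG\hat R}_F$ is at most an absolute constant times $\sqrt k$ times the left-hand side of \eqref{eq:three}. This proves \eqref{eq:goal}.

Implementation 3 is the transpose of implementation 2, with $(\hat C,V_1)$ and $(\hat R^T,W_1)$ exchanged. The exchange leaves the left-hand side of \eqref{eq:three} unchanged, and the factors $\sqrt k$ above used only $r\le k$. The same argument applies.

\paragraph{Implementation 4}
Here $\theta\le1/4$. Put $D_i=B_i-B$ and $G_i=B_i^\dagger$. By \eqref{eq:basic} and \eqref{eq:solver}, $\norm{D_i}_2\le2\mu\le\sigma/2$. Since $\rk B_i=r$, Weyl's inequality gives $\norm{G_i}_2\le2/\sigma$. Wedin's decomposition \cite{Wedin} reads
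\begin{equation}\label{eq:wedin}
G_i-G=-GD_iG_i+GG^TD_i^T(I_\ell-B_iG_i)+(I_k-GB)D_i^TG_i^TG_i .
\end{equation}
Write $\hat R=B_iZ+H_i$ with $H_i=H+(\tilde U-B_i)Z$. As $\norm{\tilde U-B_i}_2\le\norm{\Sigma_2}_2+2\mu\le2\sigma$, we have $\theta\norm{H_i}_2\le4\omega$. Hence
\begin{equation}\label{eq:Ri}
\theta\norm{(I_\ell-B_iG_i)\hat R}_2\le4\omega,\qquad\mu\norm{G_i\hat R}_2\le\mu\zeta+2\theta\norm{H_i}_2\le9\omega .
\end{equation}
Give row $i$ the weight
\[
\chi_i=\frac\gamma\mu\norm{\hat c_i}_2+\norm{\hat c_i^TG}_2+\frac1\sigma\norm{\hat c_i^T(I_k-GB)}_2 .
\]
We have $\hat s_i^T-\hat c_i^TG=f_i^TG_i+\hat c_i^T(G_i-G)$. Inserting \eqref{eq:wedin} and bounding the four terms separately, with \eqref{eq:Ri} for the second estimate, we obtain
\[
\norm{\hat s_i^T-\hat c_i^TG}_2\lesssim\theta\chi_i,\qquad\norm{(\hat s_i^T-\hat c_i^TG)\hat R}_2\lesssim\omega\chi_i .
\]
The three terms in $\chi_i$ are the row norms of three matrices. Each has rank at most $k$, and by \eqref{eq:M} each has spectral norm $\lesssim\alpha$. Therefore
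\[
\Big(\sum_{i=1}^m\chi_i^2\Big)^{1/2}\le\frac\gamma\mu\norm{\hat C}_F+\norm{\hat CG}_F+\frac1\sigma\norm{\hat C(I_k-GB)}_F\lesssim\sqrt k\,\alpha,
\]
with no dependence on $m$. It follows that $\norm{(\hat S-\hat CG)\hat R}_F\lesssim\sqrt k\,\alpha\omega$ and $\norm{\hat S}_2\lesssim\sqrt k\,\alpha$. By \eqref{eq:mult} and \eqref{eq:R}, the final multiplication adds at most $\gamma\norm{\hat S}_2\norm{\hat R}_2\lesssim\sqrt k\,\alpha\omega$. This proves \eqref{eq:goal}. \qed

\end{document}
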